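# Weight Distribution of a $p$-ary Cyclic Code via Hyperplane Sections

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $p$ be an odd prime, let $n/\gcd(n,k)$ be odd, and let $\alpha$ generate $\mathbb F_{p^n}^*$. This paper gives a short proof of the theorem of Zeng, Hu, Jiang, Yue and Cao on the weight distribution of the $p$-ary cyclic code with nonzeros $\alpha^{-1}$, $\alpha^{-(p^k+1)}$ and $\alpha^{-(p^{3k}+1)}$. The degenerate quadratic forms attached to the code are shown to come from the hyperplane sections of a single nondegenerate form.

## 1 Introduction

Quadratic functions over finite fields give many cyclic codes with few weights. The main task in finding the weight distribution of such a code is to count the quadratic forms of each rank and sign in a given family.

Let $p$ be an odd prime and let $n,k$ be positive integers. Put $d=\gcd(n,k)$, $s=n/d$, $q=p^d$ and $F=\mathbb F_{p^n}$, and assume throughout that $s$ is odd. Writing $\mathrm{Tr}_m^n$ for the trace from $\mathbb F_{p^n}$ to $\mathbb F_{p^m}$, we consider the code

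$$\mathcal C=\left\{\mathbf c(\epsilon,\gamma,\delta)=\left(\mathrm{Tr}_1^n(\epsilon x+\gamma x^{p^k+1}+\delta x^{p^{3k}+1})\right)_{x\in F^*}\ \middle|\ \epsilon,\gamma,\delta\in F\right\}$$

and the quadratic forms over $\mathbb F_q$

$$\Omega_{\gamma,\delta}(x)=\mathrm{Tr}_d^n(\gamma x^{p^k+1}+\delta x^{p^{3k}+1}).$$

The weight distribution of $\mathcal C$ is due to Zeng, Hu, Jiang, Yue and Cao [6], who count the forms by three separate arguments. Two rounds of auxiliary nonlinear equations show that the rank is at least $s-2$. The forms of rank $s-2$ are counted by solving for $(\gamma,\delta)$ in terms of a basis of the radical. Two power moments give the remaining frequencies. Luo, Ling and Xing [4] treat even $s$ and larger alphabets, and refer to [6] for the count when $s$ is odd. Once the rank bound is known, the count also follows from Schmidt's general theory [5], which rests on the eigenvalues of the association scheme of symmetric bilinear forms.

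We replace these arguments by one observation. After the variable is scaled, every degenerate $\Omega_{\gamma,\delta}$ has the shape

$$\mathrm{Tr}_d^n\left(a\,(x-x^{p^{2k}})^{p^k+1}\right),$$

and $x-x^{p^{2k}}$ ranges over a hyperplane of $F$. The rank bound and all the frequencies then follow together from the classical count of hyperplane sections of a quadric. No power moments or association schemes are needed. Apart from basic finite field theory, we use only diagonalization and the quadratic Gauss sum.

Section 2 collects standard facts on quadratic forms. Section 3 contains the new argument. Section 4 deduces both main theorems of [6], for odd and even $d$ at once.

## 2 Preliminaries

This section applies to any finite field of odd order, and will be used for both $\mathbb F_q$ and $\mathbb F_p$. Let $\eta$ be the quadratic character of $\mathbb F_q$, with $\eta(0)=0$. Put $\upsilon(0)=q-1$ and $\upsilon(\rho)=-1$ for $\rho\ne0$.

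Let $f$ be a quadratic form on an $m$-dimensional $\mathbb F_q$-space $V$, and put $B_f(x,y)=f(x+y)-f(x)-f(y)$. The *radical* of $f$ is

$$\mathrm{rad}\,f=\{z\in V\mid B_f(x,z)=0\text{ for all }x\in V\},$$

and its codimension $r$ is the *rank* of $f$. The form induced on $V/\mathrm{rad}\,f$ can be written as $a_1y_1^2+\cdots+a_ry_r^2$ with all $a_i\neq0$ [3, Theorem 6.21]. The *sign* of $f$ is

$$\mathrm{sgn}\,f=\eta\left((-1)^{\lfloor r/2\rfloor}a_1\cdots a_r\right).$$

It is well defined because a change of basis multiplies the determinant by a square. Composing $f$ with a linear map onto $V$ changes neither rank nor sign, and

$$\mathrm{sgn}(cf)=\eta(c)^r\,\mathrm{sgn}\,f\qquad(c\in\mathbb F_q^*).\tag{1}$$

Let $\zeta_p=e^{2\pi\sqrt{-1}/p}$, $\chi(y)=\zeta_p^{\mathrm{Tr}_1^d(y)}$ and $g_q=\sum_{y\in\mathbb F_q}\eta(y)\chi(y)$. By [3, Theorems 5.15 and 5.33],

$$\sum_{y\in\mathbb F_q}\chi(ay^2)=\eta(a)g_q\quad(a\ne0),\qquad g_q^2=\eta(-1)q,\qquad g_p=\sqrt{(-1)^{\frac{p-1}2}}\;p^{\frac12}.$$

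The next two lemmas are classical (for Lemma 1 (ii), see [3, Theorems 6.26 and 6.27]). We include their proofs for completeness.

**Lemma 1:** Let $f$ have rank $r$ and sign $j$.

(i) The sum $\sum_{x\in V}\chi(f(x))$ equals $jq^{m-\frac r2}$ for even $r$, and $jg_qq^{m-\frac{r+1}2}$ for odd $r$.

(ii) On $V/\mathrm{rad}\,f$, the number of solutions of $f(x)=\rho$ is

$$M_{r,j}(\rho)=\begin{cases}q^{r-1}+j\,\upsilon(\rho)\,q^{\frac{r-2}2},& r\text{ even},\\ q^{r-1}+j\,\eta(\rho)\,q^{\frac{r-1}2},& r\text{ odd}.\end{cases}$$

**Proof:** In diagonal coordinates the sum in (i) is $q^{m-r}\eta(a_1\cdots a_r)g_q^r$, and $g_q^2=\eta(-1)q$ gives the stated value. Let $\Gamma$ be this value for $m=r$. By orthogonality of characters and (1), the number in (ii) is

$$q^{r-1}+q^{-1}\Gamma\sum_{t\ne0}\eta(t)^r\chi(-t\rho).$$

The last sum is $\upsilon(\rho)$ for even $r$, and $\eta(-\rho)g_q$ for odd $r$. ∎

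By a hyperplane we mean a linear subspace of codimension one.

**Lemma 2:** Let $G$ be a nondegenerate quadratic form on an $\mathbb F_q$-space $V$ of odd dimension $s$. Its restrictions to the hyperplanes of $V$ are distributed as follows:

$$\begin{cases}\text{rank }s-1\text{ and sign }j=\pm1,&\frac12\left(q^{s-1}+jq^{\frac{s-1}2}\right)\text{ times},\\[2pt] \text{rank }s-2,&\frac{q^{s-1}-1}{q-1}\text{ times}.\end{cases}$$

**Proof:** Each hyperplane is the orthogonal complement $v^\perp$, with respect to $B_G$, of exactly $q-1$ nonzero vectors $v$. The radical of $G|_{v^\perp}$ is $v^\perp\cap\mathbb F_qv$.

If $G(v)=0$, this radical is a line and the rank is $s-2$. By Lemma 1 (ii) there are $q^{s-1}-1$ such $v\neq0$.

If $G(v)\neq0$, then $V=\mathbb F_qv\oplus v^\perp$. Since $s$ is odd, $G|_{v^\perp}$ has rank $s-1$ and sign $\eta(G(v))\,\mathrm{sgn}\,G$. This sign is $j$ for $\frac{q-1}2$ values of $G(v)$, and by Lemma 1 (ii) each of these values is taken $q^{s-1}+jq^{\frac{s-1}2}$ times. Dividing by $q-1$ gives the counts. ∎

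## 3 Rank distribution of the quadratic forms $\Omega_{\gamma,\delta}$

In this section we write $T=\mathrm{Tr}_d^n$, and $x_i=x^{p^{ik}}$ for $x\in F$ and $i\in\mathbb Z$. Thus $x_s=x$, $T(x_i)=T(x)$, and

$$\Omega_{\gamma,\delta}(x)=T(\gamma xx_1+\delta xx_3).$$

Since $s$ is odd, we have

$$x_2=x\iff x\in\mathbb F_q,\qquad\qquad x_i=-x\implies x=0.\tag{2}$$

The first statement holds because $\gcd(2k,n)=d$. The second holds because $x_i=-x$ gives $x=x_{is}=(-1)^sx=-x$.

**Lemma 3:** (i) The form $G(x)=T(xx_1)$ is nondegenerate.

(ii) The map $x\mapsto x-x_2$ sends $F$ onto the hyperplane $H=\ker T$.

(iii) Every $a\in F^*$ can be written as $a=cbb_1$, with $c\in\mathbb F_q^*$ and $b\in F^*$, in exactly $q-1$ ways.

**Proof:** (i) We have $B_G(x,z)=T(xz_1+x_1z)=T(x_1(z_2+z))$. If this vanishes for all $x$, then $z_2=-z$, so $z=0$ by (2).

(ii) The image lies in $H$, and the kernel is $\mathbb F_q$ by (2).

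(iii) The map $(c,b)\mapsto cbb_1$ is a homomorphism $\mathbb F_q^*\times F^*\to F^*$. If $cbb_1=1$, then also $cb_1b_2=1$, so $b_2=b$. By (2) the kernel is $\{(b^{-2},b)\mid b\in\mathbb F_q^*\}$. It has order $q-1$, so the map is onto. ∎

The following proposition is the key step.

**Proposition 1:** The pairs $(\gamma,\delta)$ with $1\in\mathrm{rad}\,\Omega_{\gamma,\delta}$ are exactly the pairs $(a-a_{-1}+a_{-2},\,-a)$ with $a\in F$. For such a pair,

$$\Omega_{\gamma,\delta}(x)=T\big(a(x-x_2)(x_1-x_3)\big).\tag{3}$$

**Proof:** The right side of (3) is

$$T(axx_1-ax_1x_2+ax_2x_3-axx_3)=T\big((a-a_{-1}+a_{-2})xx_1-axx_3\big),$$

which proves (3). This form depends only on $x-x_2$, so its radical contains $1$.

Conversely, suppose $1\in\mathrm{rad}\,\Omega_{\gamma,\delta}$. Subtracting the pair given by $a=-\delta$ leaves a pair $(\gamma',0)$ with $1\in\mathrm{rad}\,\Omega_{\gamma',0}$. This means that $T(\gamma'(x+x_1))=0$ for all $x$. By (2) the map $x\mapsto x+x_1$ is bijective, so $\gamma'=0$. ∎

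**Remark 1:** Lowering the degree of a trace form by factoring out an element of its radical is an idea found in the work of van der Geer and van der Vlugt on the curves $y^p-y=xR(x)$ [2, Propositions 9.1 and 13.5]; see also [1, Proposition 7.2]. The substitution there is $x^p-c^{p-1}x$. Identity (3) is an analogue with step $p^{2k}$, which takes the exponent $p^{3k}+1$ directly to $p^k+1$. I have not seen it combined with Lemma 2 to count the forms, as is done next.

For $i\ge0$ and $j=\pm1$, let $R_{i,j}$ be the set of pairs $(\gamma,\delta)\neq(0,0)$ for which $\Omega_{\gamma,\delta}$ has rank $s-i$ and sign $j$. Put $R_i=R_{i,1}\cup R_{i,-1}$.

**Proposition 2:** The set $R_i$ is empty for $i\geq3$, and for $j=\pm1$,

$$\begin{cases}|R_{0,j}|=\dfrac{(p^{n+2d}-p^{n+d}-p^n+p^{2d})(p^n-1)}{2(p^{2d}-1)},\\[8pt] |R_{1,j}|=\dfrac{(p^{n-d}+jp^{\frac{n-d}2})(p^n-1)}2,\\[8pt] |R_{2,j}|=\dfrac{(p^{n-d}-1)(p^n-1)}{2(p^{2d}-1)}.\end{cases}$$

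**Proof:** For $z\in F^*$, let $N_{i,j}$ be the number of pairs in $R_{i,j}$ whose form has $z$ in its radical. This number does not depend on $z$, because $\Omega_{\gamma,\delta}(zx)=\Omega_{\gamma zz_1,\,\delta zz_3}(x)$. Counting pairs together with a nonzero vector of the radical gives

$$(q^i-1)\,|R_{i,j}|=(p^n-1)\,N_{i,j}.\tag{4}$$

Take $z=1$. By Proposition 1, the nonzero pairs with $1$ in the radical correspond bijectively to the elements $a\in F^*$. If $a=cbb_1$ as in Lemma 3, then (3) reads

$$\Omega_{\gamma,\delta}(x)=c\,G\big(b(x-x_2)\big).$$

By Lemma 3 (ii), this form has the rank and sign of $cG|_{bH}$.

Let $(c,b)$ run through $\mathbb F_q^*\times F^*$. Each $a\in F^*$ arises $q-1$ times. Since $bH=\{y\mid T(y/b)=0\}$, each pair $(c,U)$ with $U$ a hyperplane also arises $q-1$ times as $(c,bH)$. Hence $N_{i,j}$ is the number of pairs $(c,U)$ for which $cG|_U$ has rank $s-i$ and sign $j$.

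By (1), the factor $c$ does not affect the sign in the even rank $s-1$, and gives both signs equally often in the odd rank $s-2$. So Lemma 2 yields

$$N_{1,j}=\frac{q-1}2\left(q^{s-1}+jq^{\frac{s-1}2}\right),\qquad N_{2,j}=\frac{q^{s-1}-1}2,\qquad N_{i,j}=0\quad(i\ge3).$$

Now (4) proves the assertions for $i\geq1$.

Finally, $|R_0|=p^{2n}-1-|R_1|-|R_2|$. By (1), multiplication by a nonsquare of $\mathbb F_q$ interchanges $R_{0,1}$ and $R_{0,-1}$, so each has half this size. ∎

## 4 Weight distribution of the code $\mathcal C$

It remains to pass to $\mathbb F_p$ and add the linear term. From now on $\eta$, $\upsilon$ and $M_{r,j}$ refer to the field $\mathbb F_p$.

**Lemma 4:** For $i\in\{0,1,2\}$ and $j=\pm1$, exactly $|R_{i,j}|$ nonzero pairs $(\gamma,\delta)$ give a form $f=\mathrm{Tr}_1^d\circ\Omega_{\gamma,\delta}$ of rank $n-id$ and sign $j$ over $\mathbb F_p$.

**Proof:** Let $(\gamma,\delta)\in R_i$ and $\Omega=\Omega_{\gamma,\delta}$. If the $\mathbb F_q$-linear function $B_\Omega(\cdot,z)$ is nonzero, then it is onto $\mathbb F_q$, so its trace $B_f(\cdot,z)$ is nonzero. Thus $\mathrm{rad}\,f=\mathrm{rad}\,\Omega$, and $f$ has rank $n-id$.

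Apply Lemma 1 (i) to both sides of $\sum_x\zeta_p^{f(x)}=\sum_x\chi(\Omega(x))$. This gives $\mathrm{sgn}\,f=\kappa_i\,\mathrm{sgn}\,\Omega$, where $\kappa_i=\pm1$ is the same for all pairs in $R_i$. For $i=1$ both ranks are even, so $\kappa_1=1$. For $i=0,2$ the value of $\kappa_i$ does not matter, since $|R_{i,1}|=|R_{i,-1}|$. ∎

The linear term is handled in the usual way, by completing the square (compare [4, Lemma 1] and [6, Section 4]). Call a function $F\to\mathbb F_p$ *balanced* if it takes every value $p^{n-1}$ times. Put

$$h(x)=\mathrm{Tr}_1^n(\epsilon x+\gamma x^{p^k+1}+\delta x^{p^{3k}+1}),\qquad S(\epsilon,\gamma,\delta)=\sum_{x\in F}\zeta_p^{h(x)},$$

$$Z=(p^n-1)(p^{2n-d}-p^{2n-2d}+p^{2n-3d}-p^{n-2d}+1).$$

**Proposition 3:** The nonzero triples $(\epsilon,\gamma,\delta)$ can be partitioned into the following classes.

(i) A class of $Z$ triples for which $h$ is balanced.

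(ii) For each $i\in\{0,1,2\}$, $j=\pm1$ and $\rho\in\mathbb F_p$, a class of $M_{n-id,j}(\rho)\,|R_{i,j}|$ triples for which $h(x)=f(x+w)-\rho$, where $w\in F$ and $f$ is a quadratic form over $\mathbb F_p$ of rank $n-id$ and sign $j$.

**Proof:** Fix $(\gamma,\delta)$, let $f=\mathrm{Tr}_1^d\circ\Omega_{\gamma,\delta}$ have rank $r$ and sign $j$, and write $h=f+\ell$. As $\epsilon$ varies, $\ell$ runs once through all $\mathbb F_p$-linear functions $F\to\mathbb F_p$.

The $p^r$ functions $\ell$ that vanish on $\mathrm{rad}\,f$ are the $B_f(\cdot,w)$ with $w\in F/\mathrm{rad}\,f$. For these, $h(x)=f(x+w)-f(w)$, and $f(w)=\rho$ occurs $M_{r,j}(\rho)$ times. With Lemma 4 this gives the classes in (ii), while the pair $(0,0)$ gives only the zero triple.

For each of the other $p^n-p^r$ functions $\ell$, there is $z\in\mathrm{rad}\,f$ with $\ell(z)=1$. Then $h(x+z)=h(x)+1$, so $h$ is balanced. By Proposition 2, the number of these triples is

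$$\begin{aligned}&p^n-1+(p^n-p^{n-d})|R_1|+(p^n-p^{n-2d})|R_2|\\ &\qquad=(p^n-1)\left(1+(p^n-p^{n-d})p^{n-d}+p^{n-2d}(p^{n-d}-1)\right)=Z.\end{aligned}$$

∎

In the two theorems below, $(\epsilon,\gamma,\delta)$ runs through $F^3$ and $|R_{i,j}|$ is given by Proposition 2. If several rows give the same value, their frequencies are added. Note that $n-id=(s-i)d$ is odd exactly when $d$ is odd and $i\in\{0,2\}$.

**Theorem 1 (Theorem 1 of [6]):** For odd $s$, the sum $S(\epsilon,\gamma,\delta)$ has the distribution

$$\begin{cases}p^n,&1\text{ time},\\ 0,&Z\text{ times},\\ j\,p^{\frac{n+id}2}\zeta_p^\rho,&\left(p^{n-id-1}+j\upsilon(\rho)p^{\frac{n-id-2}2}\right)|R_{i,j}|\text{ times, if }n-id\text{ is even},\\ j\sqrt{(-1)^{\frac{p-1}2}}\;p^{\frac{n+id}2}\zeta_p^\rho,&\left(p^{n-id-1}+j\eta(-\rho)p^{\frac{n-id-1}2}\right)|R_{i,j}|\text{ times, if }n-id\text{ is odd},\end{cases}$$

where $i\in\{0,1,2\}$, $j=\pm1$ and $\rho\in\mathbb F_p$.

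**Proof:** The zero triple gives $p^n$, and a balanced $h$ gives $0$. On the class $(i,j,-\rho)$ of Proposition 3 we have $S=\zeta_p^\rho\sum_x\zeta_p^{f(x)}$. Lemma 1 (i) gives this value, and Lemma 1 (ii) gives the size of the class. ∎

**Theorem 2 (Theorem 2 of [6]):** Let $s$ be odd. For even $d$, the weight distribution of $\mathcal C$ is

$$\begin{cases}0,&1\text{ time},\\ (p-1)p^{n-1},&Z\text{ times},\\ (p-1)\left(p^{n-1}-jp^{\frac{n+id-2}2}\right),&\left(p^{n-id-1}+j(p-1)p^{\frac{n-id-2}2}\right)|R_{i,j}|\text{ times},\\ (p-1)p^{n-1}+jp^{\frac{n+id-2}2},&(p-1)\left(p^{n-id-1}-jp^{\frac{n-id-2}2}\right)|R_{i,j}|\text{ times},\end{cases}$$

where $i\in\{0,1,2\}$ and $j=\pm1$. For odd $d$, it is

$$\begin{cases}0,&1\text{ time},\\ (p-1)p^{n-1},&Z'\text{ times},\\ (p-1)\left(p^{n-1}-jp^{\frac{n+d-2}2}\right),&\left(p^{n-d-1}+j(p-1)p^{\frac{n-d-2}2}\right)|R_{1,j}|\text{ times},\\ (p-1)p^{n-1}+jp^{\frac{n+d-2}2},&(p-1)\left(p^{n-d-1}-jp^{\frac{n-d-2}2}\right)|R_{1,j}|\text{ times},\\ (p-1)p^{n-1}-jp^{\frac{n+id-1}2},&\frac{p-1}2\left(p^{n-id-1}+jp^{\frac{n-id-1}2}\right)|R_i|\text{ times},\end{cases}$$

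where $i\in\{0,2\}$, $j=\pm1$, and

$$Z'=(p^n-1)\left(p^{2n-1}+(p-1)p^{2n-d-1}-p^{2n-2d}+(p-1)p^{2n-3d-1}+p^{n-1}-(p-1)p^{n-2d-1}+1\right).$$

**Proof:** Since $h(0)=0$, the weight of $\mathbf c(\epsilon,\gamma,\delta)$ is $p^n$ minus the number of zeros of $h$ in $F$. A balanced $h$ has $p^{n-1}$ zeros. On the class $(i,j,\rho)$, the function $h(x)=f(x+w)-\rho$ has $p^{id}M_{n-id,j}(\rho)$ zeros. By Proposition 3, the weight enumerator is therefore

$$1+Z\,X^{(p-1)p^{n-1}}+\sum_{i=0}^2\sum_{j=\pm1}\sum_{\rho\in\mathbb F_p}|R_{i,j}|\,M_{n-id,j}(\rho)\,X^{\,p^n-p^{id}M_{n-id,j}(\rho)}.\tag{5}$$

The tables are obtained by inserting Lemma 1 (ii) into (5).

If $n-id$ is even, the term $\rho=0$ gives the third row and the $p-1$ terms with $\rho\neq0$ give the fourth. This covers all $i$ for even $d$, and $i=1$ for odd $d$.

Now let $d$ be odd and $i\in\{0,2\}$. For either $j$, the product $j\eta(\rho)$ takes each of the values $\pm1$ exactly $\frac{p-1}2$ times on $\mathbb F_p^*$, which gives the fifth row. The terms with $\rho=0$ have weight $(p-1)p^{n-1}$, so this weight occurs $Z+p^{n-1}(|R_0|+p^{-2d}|R_2|)$ times. This equals $Z'$, because

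$$\begin{aligned}|R_0|+p^{-2d}|R_2|&=p^{2n}-1-|R_1|-(1-p^{-2d})|R_2|\\ &=(p^n-1)(p^n+1-p^{n-d}-p^{n-3d}+p^{-2d}).\end{aligned}$$

∎

**Remark 2:** For $s\geq3$, Proposition 2 shows that every nonzero pair $(\gamma,\delta)$ gives a form of positive rank. Hence only the zero triple gives $h=0$, the code has dimension $3n$, and the frequencies count distinct codewords. For $s=1$ the proofs remain valid, $R_2$ is empty, and the frequencies count triples, as in the statements of [6].
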